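# Bulk-to-boundary crossover and cascades of power laws in the time-dependent correlations of the open XX chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlation functions $\langle S_j^x(t)S_l^x\rangle$ of the semi-infinite $S=1/2$ XX chain are studied analytically. For $0<T<\infty$ and with $j$, $l$, $t$ large and comparable, we determine their exponential order. One integral covers the space-like, time-like and boundary regimes. It is proved to be an upper bound everywhere and to be attained in every macroscopic window of sites and times. The autocorrelation function follows that of the infinite chain, with exponentially small relative error, until $Jt\simeq2j$. For fixed sites we obtain the amplitudes of the $t^{-1}$ and $t^{-3/2}$ laws, with an error bound uniform in temperature. At low $T$ an exponential stage separates the two laws. At high $T$, site $j$ passes through $j$ power laws $t^{-k^2-1/2}$, $k=j,\dots,1$.

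## I. Introduction

A boundary can change the long-time decay of a quantum correlation function qualitatively. The change is hard to follow analytically when it takes place after the correlation has already become exponentially small. The XX chain,

$$H=-J\sum_{l\ge1}\left(S_l^xS_{l+1}^x+S_l^yS_{l+1}^y\right),\tag{I.1}$$

is a basic example. We set $J=1$ and write $C_{jl}(t)=4\langle S_j^x(t)S_l^x\rangle$.

In the infinite chain the autocorrelation function is Gaussian at $T=\infty$ [1], algebraic at $T=0$ [2], and exponential in between [3]. The last result has been supported and sharpened by Riemann–Hilbert and form-factor methods [4–6]. These works concern translation-invariant systems.

For the semi-infinite chain, Stolze, Nöppert and Müller [7] found a $t^{-3/2}$ law at $0<T<\infty$. It lies between the $t^{-1}$ law at $T=0$ [8] and the law $t^{-j^2-1/2}$ at $T=\infty$, which had been inferred from the sites $j\le5$ [9]. They supported it by counting powers in a determinant, without evaluating the coefficient, and they described the crossovers numerically. Later work treated impurities [10] and boundary exponents of interacting chains [11]. Quasiparticle and hydrodynamic arguments predict exponential rates in the bulk [12,13] and, after quenches, in open chains [14]. To our knowledge, no such formula has been proved for a thermal dynamic correlation after reflection at the boundary has set in.

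This paper has two aims: (i) to establish the crossover from bulk to boundary behavior at every finite positive temperature, and (ii) to obtain the boundary decay laws with their amplitudes and all their temperature crossovers. Section II sets up the fermion representation. Sections III and IV contain the results for (i) and (ii), and Appendices A and B contain the proofs.

## II. Fermion representation

Put $\beta=1/T$ and

$$\theta(x)=\tanh(\beta x/2),\qquad \varrho(x)=1/\cosh(\beta x/2),$$

with $\theta=\operatorname{sgn}$ at $T=0$. The chain length is sent to infinity first.

The XX chain splits into two Majorana chains [15]. With suitable signs, the Jordan–Wigner operators $\sigma_1^z\cdots\sigma_{l-1}^z\sigma_l^{x,y}$ form two families $\eta_l,\zeta_l$ such that $\eta_1=\sigma_1^x$ and

$$\sigma_l^x\sigma_{l+1}^x=i\zeta_l\zeta_{l+1},\qquad \sigma_l^y\sigma_{l+1}^y=i\eta_l\eta_{l+1}\qquad(l\text{ odd}).$$

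For even $l$ the roles of $\eta$ and $\zeta$ are exchanged. Thus $H=-\frac i4\sum_l(\eta_l\eta_{l+1}+\zeta_l\zeta_{l+1})$.

Let $o_j$ and $e_j$ be the odd and the even member of $\{j-1,j\}$. Define the Hermitian strings $\Sigma_n[\eta]=i^{\lfloor n/2\rfloor}\eta_1\cdots\eta_n$. Multiplying $\sigma_1^x$ by successive bond operators gives $\sigma_j^x=\Sigma_{o_j}[\eta]\,\Sigma_{e_j}[\zeta]$.

On $\ell^2(\mathbb N)$ let $h$ be the matrix with nonzero entries $h_{l,l\pm1}=1/2$, and let $K=\operatorname{diag}((-1)^{l-1})$, so that $Kh=-hK$. The operators $\psi_l=(-i)^{l-1}\eta_l$ obey $\dot\psi=-ih\psi$ and $\psi^\dagger=K\psi$. Their thermal contraction is

$$\langle\psi_l(t)\psi_m^\dagger\rangle=W_{lm}(t),\qquad W(t)=e^{-ith}\,[1+\theta(h)].\tag{II.1}$$

The string $\Psi_n=\psi_1\cdots\psi_n$ equals $\Sigma_n$ for odd $n$ and $(-1)^{n/2}\Sigma_n$ for even $n$. For $a+b$ even put $G_{ab}(t)=\langle\Psi_a(t)\Psi_b^\dagger\rangle$. Then

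$$C_{jl}=(-1)^{(e_j+e_l)/2}\,G_{o_jo_l}\,G_{e_je_l}.\tag{II.2}$$

By Wick's theorem,

$$G_{ab}=\pm\operatorname{Pf}M_{ab},\qquad M=\begin{pmatrix}\theta(h)K&W\\-W&K\theta(h)\end{pmatrix}.\tag{II.3}$$

Here $M_{ab}$ retains the first $a$ sites of the first component and the first $b$ sites of the second. Each $G_{ab}$ is an entire function of $t$.

## III. From the bulk regime to the boundary regime

Fix $0<T<\infty$. Let $u(q)=-\ln|\theta(\cos q)|$ and define

$$\Phi(j,l,t)=\frac1\pi\int_0^\pi\operatorname{med}\{\,|j-l|,\ |t|\sin q,\ j+l\,\}\;u(q)\,dq,\tag{III.1}$$

where med is the middle one of the three numbers. The function $\Phi$ is homogeneous of degree one and Lipschitz continuous.

**Theorem 1.** *Fix $\Lambda>1$ and let $L\to\infty$.*

*(a) Uniformly for $L/\Lambda\le j,l\le\Lambda L$ and $0\le t\le\Lambda L$,*

$$\ln|C_{jl}(t)|\le-\Phi(j,l,t)+o(L).\tag{III.2}$$

*(b) Let $Q=[r_1,r_2]\times[s_1,s_2]$ with $0<r_1<r_2$ and $0<s_1<s_2$. For any integers $d=d(L)$ with $0\le d\le\Lambda L$,*

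$$\max_{(l,t)\in LQ}\Big[\ln|C_{l+d,l}(t)|+\Phi(l+d,l,t)\Big]=o(L).\tag{III.3}$$

The rectangle $Q$ can be arbitrarily small, so $e^{-\Phi}$ is the true envelope of the correlation function to exponential accuracy. The theorem does not exclude zeros or dips below this envelope, and it does not give algebraic prefactors.

### A. Autocorrelations

The bulk decay time and the correlation length are

$$\frac1\tau=\frac1\pi\int_0^\pi u(q)\sin q\,dq,\qquad \frac1\xi=\frac1\pi\int_0^\pi u(q)\,dq .$$

For $j=l$ the integrand in (III.1) is $\min(t\sin q,2j)\,u(q)$. Hence $\Phi=t/\tau$ for $t\le2j$. After that the decay slows down, and $\Phi\to2j/\xi$ as $t/j\to\infty$. The fastest fermions sit at the zero of $\theta$, which puts a logarithm into the onset:

$$\frac t\tau-\Phi\simeq\frac{2\sqrt2}{3\pi}\,t\,\epsilon^{3/2}\ln\frac1\epsilon,\qquad\epsilon=1-\frac{2j}t\downarrow0 .$$

Before the echo there is a pointwise statement. Let $C_\infty(t)=\lim_{j\to\infty}C_{jj}(t)$ be the bulk autocorrelation function.

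**Theorem 2.** *For every $\epsilon>0$ there is $c>0$ such that, for large $j$ and $0\le t\le(2-\epsilon)j$,*

$$|C_{jj}(t)-C_\infty(t)|\le e^{-t/\tau-cj}.\tag{III.4}$$

It is known that $|C_\infty(t)|=e^{-t/\tau+O(\ln t)}$ as $t\to\infty$ [3–5]. So (III.4) is an exponentially small *relative* error. In every window beyond $t=2j$, on the other hand, Theorem 1(b) shows that $|C_{jj}|$ exceeds $|C_\infty|$ somewhere by an exponentially large factor. The crossover time is therefore $2j$ to leading order, at every $0<T<\infty$.

### B. Paircorrelations

For $t<|j-l|$, Eq. (III.1) gives the time-independent value $|j-l|/\xi$. For $|j-l|<t<j+l$ it reproduces the time-like exponent of Ref. [3]. The new regime is $t>j+l$, where $\Phi$ rises toward $(j+l)/\xi$.

The form of $\Phi$ agrees with the picture of Refs. [12–14]. Each fermion that crosses the space-time segment between the two spins flips the sign of the correlation, and one that crosses again after reflection restores it. The proof does not use this picture. Its main task is to show that no single small singular value of $M_{ab}$ alters the exponential rate.

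## IV. Boundary effects

We now keep the sites fixed. Let $\Delta$ be the Vandermonde product and $d\mu(x)=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$. For $n=k+2m$ define

$$f_{nk}(x_1,\dots,x_k)=\frac{2^{n(n-1)/2}}{m!}\int_{[0,1]^m}\Delta(y_1^2,\dots,y_m^2)^2\prod_{p,r}(x_p^2-y_r^2)\prod_r2y_r\theta(y_r)\,d\mu(y_r).\tag{IV.1}$$

For $m=0$ this is the constant $2^{n(n-1)/2}$. Put $Z_{nk}=f_{nk}(1,\dots,1)$ and

$$\mathcal A_j=Z_{e_j0}\,|f_{o_j1}(0)|,\qquad \mathcal B_j=(-1)^{(o_j-1)/2}Z_{e_j0}Z_{o_j1},$$

$$\Omega(t)=\cos(t-\tfrac{3\pi}4)-i\,\theta(1)\sin(t-\tfrac{3\pi}4).$$

The integrands defining $\mathcal A_j$ and $\mathcal B_j$ have a fixed sign. Both amplitudes are therefore nonzero for every $j$ and every $T<\infty$.

**Theorem 3.** *For fixed $j,l$, uniformly in $t\ge1$ and $0\le T\le\infty$,*

$$C_{jl}(t)=-4i\,\mathcal A_j\mathcal A_l\,\frac{T}{\sinh\pi Tt}+\sqrt{\frac8\pi}\,\mathcal B_j\mathcal B_l\,\frac{\Omega(t)}{t^{3/2}}+O(t^{-5/2}).\tag{IV.2}$$

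At $T=0$ the first term is $-4i\mathcal A_j\mathcal A_l/(\pi t)$. For $0<T<\infty$ we have $|\Omega|\ge\theta(1)>0$, so $|C_{jl}|$ eventually lies between two positive multiples of $t^{-3/2}$. This proves the law of Ref. [7] for all pairs of sites.

At low $T$ the two power laws are not adjacent. The $t^{-1}$ law ends at $t\sim1/T$. An exponential decay with rate $\pi T$ follows, and the $t^{-3/2}$ law takes over at $t\simeq(2\pi T)^{-1}\ln(1/T)$.

At high $T$ the amplitudes in (IV.2) become small and further terms matter. With $k_+=\lceil k/2\rceil$ and $k_-=\lfloor k/2\rfloor$, define

$$\alpha_k=k_+^2+k_-^2+\frac k2,\qquad \kappa_k=\Big(\frac{2^{3/2}}\pi\Big)^k4^{k_+k_-}\gamma_{k_+}\gamma_{k_-},\qquad\gamma_p=\prod_{r=0}^{p-1}r!\,\Gamma(r+\tfrac32).$$

Let $\Omega_k=1$ for even $k$ and $\Omega_k=2(-1)^{k_-}\Omega$ for odd $k$. For $n=k+2m$ put

$$z_{nk}=\frac{2^{n(n-1)/2}}{\pi^m}\prod_{r=0}^{m-1}\frac{r!\,\Gamma(r+\frac32)\,\Gamma(r+k+\frac32)}{\Gamma(m+r+k+2)} .$$

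**Theorem 4.** *Fix $n$ and $T_0>0$. Uniformly in $t\ge1$ and $T_0\le T\le\infty$,*

$$G_{nn}(t)=\sum_{k=n,n-2,\dots\ge0}\kappa_k\,Z_{nk}^2\,\varrho(1)^{2k_-}\,t^{-\alpha_k}\,\big[\Omega_k(t)+O(1/t)\big].\tag{IV.3}$$

*Fix $j$, and set $t_1=\infty$, $t_k=T^{2/(2k-1)}$ for $2\le k\le j$, and $t_{j+1}=1$. If $1\le k\le j$, $T\to\infty$ and $t_{k+1}\ll t\ll t_k$, then*

$$C_{jj}(t)=D_{jk}\,T^{-2(j-k)}\,t^{-k^2-1/2}\,\big[\cos(t-\tfrac{3\pi}4)+o(1)\big].\tag{IV.4}$$

*Here $D_{jk}=2(-1)^{\lfloor(k-1)/2\rfloor}\kappa_k\kappa_{k-1}(z_{nk}z_{n',k-1})^2$, where $\{n,n'\}=\{j,j-1\}$ and $n-k$ is even.*

For $j=2$ this gives the single crossover seen in Ref. [7], now with its amplitudes:

$$C_{22}(t)\simeq\sqrt{\frac8\pi}\,\frac{\cos(t-3\pi/4)}{t^{3/2}}\left[\frac{32}{\pi t^3}+\frac1{16T^2}\right].$$

For $j\ge3$ the infinite-temperature law does not cross over directly to $t^{-3/2}$. There are $j-2$ further laws in between. At site 4, for example, the exponents are $33/2$, $19/2$, $9/2$ and $3/2$, with crossovers at $t\sim T^{2/7}$, $T^{2/5}$ and $T^{2/3}$.

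At $T=\infty$ only the term $k=n$ survives in (IV.3), and the exponent of Ref. [9] follows for all $j$. In this limit $G_{nn}$ is the return amplitude of $n$ fermions at a wall, whose asymptotics is due to Krapivsky, Luck and Mallick [16]. That special case is thus a consequence of their result and (II.2).

## Appendix A: Proof of Theorems 1 and 2

All estimates are uniform for $L/\Lambda\le a,b\le\Lambda L$ and $|t|\le\Lambda L$, with $\Lambda$ arbitrary but fixed. The letter $c$ denotes positive constants independent of $L$. We abbreviate $\Phi=\Phi(a,b,t)$; bounded shifts of the arguments change it by $O(1)$. To prove a uniform limit it suffices to treat sequences with $(a,b,t)/L\to(r,r',s)$.

### 1. Singular values

Shift the time by setting $g_{ab}(z)=G_{ab}(z-i\beta/2)$. Since $(1+\theta)e^{-\beta x/2}=\varrho$,

$$R(z):=\begin{pmatrix}1&0\\0&-K\end{pmatrix}M(z-i\beta/2)\begin{pmatrix}K&0\\0&1\end{pmatrix}=\begin{pmatrix}\theta(h)&\varrho(h)e^{-izh}\\\varrho(h)e^{izh}&-\theta(h)\end{pmatrix}.$$

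For real $t$ the operator $R(t)$ is Hermitian and $R(t)^2=1$. With $\hat h=h\oplus(-h)$,

$$R(z+w)=e^{-iw\hat h/2}R(z)e^{iw\hat h/2},\qquad \hat hR+R\hat h=2h\theta(h)\oplus2h\theta(h).\tag{A.1}$$

Let $\Pi$ project on the first $a$ and $b$ sites of the two components, and let $A_{ab}(z)$ be $\Pi R(z)\Pi$ on the range of $\Pi$. For even $a+b$ we have $|g_{ab}|^2=|\det A_{ab}|$.

For real $t$, let $\lambda_1\le\lambda_2\le\dots\le1$ be the singular values of $A_{ab}(t)$. They are also those of an antisymmetric matrix. Hence $\lambda_1=\lambda_2$ if $a+b$ is even, while $\lambda_1=0$ and $\lambda_2=\lambda_3$ if $a+b$ is odd. In the even case we write $\lambda(a,b)=\lambda_1$.

The first lemma is of Szegő type. Related trace asymptotics for quenches appear in Ref. [17], and singular-value distributions were used to bound static correlations in Ref. [18].

**Lemma 1.** *Let $\nu(q)=\operatorname{med}\{|r-r'|,|s|\sin q,r+r'\}$. For continuous $F$,*

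$$\frac1L\sum_kF(\lambda_k)\to\frac1\pi\int_0^\pi\Big[\nu\,F(|\theta(\cos q)|)+(r+r'-\nu)F(1)\Big]dq .$$

*Proof.* It suffices to take $F(\lambda)=\lambda^{2p}$ with $p\ge1$. By (A.1), the sum is the trace of $X=(\Pi_tR(0)\Pi_t)^{2p}$, where $\Pi_t=e^{it\hat h/2}\Pi e^{-it\hat h/2}$.

Identify $\ell^2(\mathbb N)$ with the odd sequences in $\ell^2(\mathbb Z)$, and extend all operators to $\mathbb Z$. There $h$ is multiplication by $\cos q$ in momentum space. If $Y$ is the position operator, then $V=i[h,Y]$ is multiplication by $\sin q$, for a suitable orientation of $q$. Consequently

$$\Pi_t=\mathbf 1(|Y+tV/2|\le a)\oplus\mathbf 1(|Y-tV/2|\le b).$$

Fix $y>0$ and move the origin to the site $n=\lceil yL\rceil$. The operators $(Y+n\pm tV/2)/L$ converge to $y\pm sV/2$ on finitely supported sequences, and hence in the strong resolvent sense. For almost every $y$, the points $\pm r,\pm r'$ are not eigenvalues of the limits. The spectral projections then converge strongly (Ref. [19], Theorems VIII.24 and VIII.25).

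The translated $X$ therefore converges strongly to multiplication by a $2\times2$ symbol. The trace of this symbol is $2$, $\theta(\cos q)^{2p}$ or $0$, according as both, one or neither of the conditions

$$|y+\tfrac s2\sin q|\le r,\qquad|y-\tfrac s2\sin q|\le r'$$

hold. The diagonal element in the odd subspace is $X_{nn}-X_{-n,n}$, and its second term tends to zero by strong convergence.

We have $0\le X\le\Pi_t$. Moreover, $\operatorname{Tr}\Pi_t/L=(a+b)/L$ converges to the integral of the limiting symbol of $\Pi_t$. Fatou's lemma, applied to $X$ and to $\Pi_t-X$, thus permits integration over $y$.

For $y\in\mathbb R$, exactly one condition holds on a set of length $2\nu$, and both hold on a set of length $r+r'-\nu$. By the symmetry $(y,q)\to(-y,-q)$, the half-line $y>0$ carries half of the total. ∎

**Lemma 2.** *We have $\lambda_{k+2}\ge c(k/L)^2$ for $k\ge1$, and $\sum_{k\ge3}\ln\lambda_k=-\Phi+o(L)$. In particular, for even $a+b$,*

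$$|g_{ab}(t)|=\lambda(a,b)\,e^{-\Phi/2+o(L)}.\tag{A.2}$$

*Proof.* Let $f=(f',f'')$ lie in the range of $\Pi$. The vector $\hat hf$ leaves this range only at the sites $a+1$ and $b+1$. Since $x\theta(x)\ge\theta(1)x^2$ on $[-1,1]$, the anticommutator in (A.1) gives

$$\theta(1)\|\hat hf\|^2\le\operatorname{Re}\langle\hat hf,A_{ab}f\rangle+\tfrac12|f'_a|\,|(Rf)'_{a+1}|+\tfrac12|f''_b|\,|(Rf)''_{b+1}|.\tag{A.3}$$

Choose an even $N$ with $\max(a,b)<N\le\max(a,b)+2$, and let $h_N$ be the $N$-site truncation of $h$. The form $\|\hat hf\|^2$ is a compression of $h_N^2\oplus h_N^2$. The eigenvalues of the latter are $\sin^2[\pi n/(2N+2)]$ for odd $n<N$, each fourfold. By interlacing, the $k$th smallest eigenvalue of the form is at least $c(k/L)^2$.

The eigenvectors of $A_{ab}$ belonging to $\lambda_1,\dots,\lambda_{k+2}$ span a space that contains a $k$-dimensional subspace with $f'_a=f''_b=0$. On that subspace the right side of (A.3) is at most $\lambda_{k+2}\|f\|^2$. The min-max principle gives the first claim.

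It follows that the terms with $3\le k\le\delta L$ contribute $O(L\delta\ln\delta^{-1})$ to $\sum|\ln\lambda_k|$, and that all later $\lambda_k$ exceed $c\delta^2$. Apply Lemma 1 to $F=\ln\max(\lambda,c\delta^2)$ and let $\delta\to0$. ∎

### 2. The upper bound

**Lemma 3.** *If $\operatorname{Im}z$ and the trace norm $\|E\|_1$ are bounded, and $t=\operatorname{Re}z$, then $|\det(A_{ab}(z)+E)|\le e^{-\Phi+o(L)}$.*

*Proof.* Let $y=\operatorname{Im}z$. By (A.1), $R(z)=e^{y\hat h/2}R(t)e^{-y\hat h/2}$. Remove from $\hat h$ the two bonds that leave the range of $\Pi$. This changes the exponentials by a bounded amount in trace norm and makes them commute with $\Pi$. So $A_{ab}(z)+E$ is similar to $A+E'$, with $A=A_{ab}(t)$ and $\|E'\|_1$ bounded.

For $\delta>0$, the matrix $(A+E')(|A|+\delta)^{-1}$ is a contraction plus a matrix of trace norm at most $\|E'\|_1/\delta$. Weyl's inequality for singular values gives

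$$|\det(A+E')|\le e^{\|E'\|_1/\delta}\prod_k(\lambda_k+\delta).$$

Apply Lemma 1 and then let $\delta\to0$. ∎

Taking $z=t+i\beta/2$ and using (II.2) proves Theorem 1(a).

Lemma 3 also allows us to transfer smallness between real and shifted times. Suppose that an entire function is bounded by $Be^{o(L)}$ for $|\operatorname{Re}z-t|\le2$, $|\operatorname{Im}z|\le\beta+1$. Suppose also that it is bounded by $Be^{-\epsilon L}$ on the segment $|\operatorname{Re}z-t|\le1$ of one of the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=\beta/2$. Apply the two-constants theorem in the slit rectangle, and then Cauchy's estimate. The function and its derivative are bounded by $Be^{-c\epsilon L}$ at both $z=t$ and $z=t+i\beta/2$, for large $L$. We call this the *transfer estimate*.

### 3. Relations between neighboring Pfaffians

It remains to control the factor $\lambda(a,b)$ in (A.2).

**Lemma 4.** *For odd $a+b$,*

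$$\lambda(a-1,b)\lambda(a+1,b)+\lambda(a,b-1)\lambda(a,b+1)\ge e^{-o(L)}.$$

*Proof.* The matrix $M_{ab}(t-i\beta/2)$ is antisymmetric of odd order. It annihilates the vector $w$ whose $p$th entry is $(-1)^p$ times the Pfaffian with row and column $p$ deleted. Its adjugate is $ww^{\mathsf T}$. By Lemma 2 and $\lambda_2=\lambda_3$,

$$\|w\|^2=\prod_{k\ge2}\lambda_k=e^{-\Phi+o(L)}.$$

Put $f=(Kw',w'')$, so that $A_{ab}f=0$. By construction, $|f'_a|=|g_{a-1,b}|$ and $|f''_b|=|g_{a,b-1}|$. Expanding a Pfaffian along a row gives $|(Rf)'_{a+1}|=|g_{a+1,b}|$ and $|(Rf)''_{b+1}|=|g_{a,b+1}|$. Thus (A.3) becomes

$$cL^{-2}\|w\|^2\le|g_{a-1,b}\,g_{a+1,b}|+|g_{a,b-1}\,g_{a,b+1}|.$$

Now insert (A.2). ∎

All $\lambda$'s are at most 1. So in at least one of the two pairs in Lemma 4, both members are at least $e^{-o(L)}$. We call values above this uniform threshold *large*.

**Lemma 5.** *Let $|t|\le a+b-\epsilon L$, and append two 1's to the singular values of $A_{ab}$. Then*

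$$\sum_k\big|\lambda_k(A_{a+1,b+1})^2-\lambda_k(A_{ab})^2\big|\le e^{-cL}.$$

*Proof.* Write $R=\left(\begin{smallmatrix}A&B\\B^*&A'\end{smallmatrix}\right)$ with respect to $\Pi$ and $1-\Pi$. From $R^2=1$ we get $1-A^2=BB^*$ and $1-A'^2=B^*B$. These two operators have the same nonzero eigenvalues.

The entries of $R$ are $R^{\mathbb Z}_{mn}-R^{\mathbb Z}_{m,-n}$, where $R^{\mathbb Z}$ is translation invariant. The image term is a Fourier coefficient of order $m+n$. Shift the momentum contour by a small imaginary amount $y$. This bounds the image term by $O(e^{-y(m+n)})$ in the diagonal blocks and by $O(e^{|t|\sinh y-y(m+n)})$ in the off-diagonal blocks.

Within $A'$ we have $m+n>2\min(a,b)$ in the first case and $m+n>a+b$ in the second. For small $y$ the image terms therefore have trace norm $O(e^{-cL})$. Without them, $A'$ is merely translated when $(a,b)\to(a+1,b+1)$. Lidskii's inequality for the eigenvalues of $1-A'^2$ completes the proof. ∎

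For the last relation let $a+b$ be even. Write $G=G_{ab}$ and $G_{\pm\pm}=G_{a\pm1,b\pm1}$ with independent signs. Put $\phi_n=\psi_{a+n}(t)$, $\chi_n=\psi_{b+n}^\dagger$, and $[\,\cdots]=\langle\Psi_{a-1}(t)\cdots\Psi_{b-1}^\dagger\rangle$.

**Lemma 6.**

$$\begin{aligned}2i\big(\dot G_{++}G_{--}-G_{++}\dot G_{--}\big)={}&G\,\big([\phi_2\chi_1]+[\phi_1\chi_2]+8i\dddot G\big)\\&-2i\dot G\,\big([\phi_2\chi_0]+[\phi_0\chi_2]+4\ddot G\big).\end{aligned}\tag{A.4}$$

*Proof.* The equation of motion gives $2i\dot\Psi_n=\Psi_{n-1}\psi_{n+1}$. The other terms cancel in pairs because $\psi_l^2=(-1)^{l-1}$. By stationarity, a time derivative may be put on either string. Hence

$$G=[\phi_0\chi_0],\qquad2i\dot G=[\phi_1\chi_0]=[\phi_0\chi_1],\qquad-4\ddot G=[\phi_1\chi_1].$$

Use the Pfaffian identity $[1234][\,]=[12][34]-[13][24]+[14][23]$ for the three insertions $\phi_0\phi_1\chi_1\chi_0$, $\phi_0\phi_2\chi_1\chi_0$ and $\phi_0\phi_1\chi_2\chi_0$. It gives

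$$\begin{aligned}G_{++}G_{--}-G_{+-}G_{-+}&=4(\dot G^2-G\ddot G),\\2i(\dot G_{++}G_{--}-\dot G_{+-}G_{-+})&=G[\phi_2\chi_1]-2i\dot G[\phi_2\chi_0],\\2i(\dot G_{++}G_{--}-G_{+-}\dot G_{-+})&=G[\phi_1\chi_2]-2i\dot G[\phi_0\chi_2].\end{aligned}$$

The first of these is Perk's identity [20]. Add the last two and subtract $2i$ times the derivative of the first. ∎

Each bracket in (A.4) is a Pfaffian whose matrix differs from $M_{ab}$ in at most two rows and columns. By Lemma 3 and Cauchy's estimate, the coefficients of $G$ and $\dot G$ are at most $e^{-\Phi/2+o(L)}$, also at the shifted times.

### 4. Proof of Theorem 1(b)

Suppose that (III.3) fails. By part (a), there are $\epsilon>0$ and a sequence of $L$ for which $|C_{jl}(t)|\le e^{-\Phi-\epsilon L}$ throughout $LQ$, where $j=l+d$. Pass to a subsequence with $d/L\to\bar d$. Shrink $Q$ so that it lies strictly on one side of the line $s=2r+\bar d$, and shrink it slightly again whenever a margin is needed.

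The two factors in (II.2) have indices $(j,l)$ and $(j-1,l-1)$ for even $d$, and $(j,l-1)$ and $(j-1,l)$ for odd $d$. By the transfer estimate and (A.2), the product of the two corresponding $\lambda$'s is at most $e^{-2\epsilon'L}$ for some $\epsilon'>0$. Call a value *small* if it is at most $e^{-\epsilon'L}$. If one of the two is large, the other is small.

We claim that large and small values alternate along a diagonal of the $(a,b)$ lattice.

- For even $d$, Lemma 4 at $(j,l-1)$ shows that $\lambda(j,l)$ or $\lambda(j-1,l-1)$ is large. The values therefore alternate along $a-b=d$.
- For odd $d$, apply Lemma 4 at $(j,l)$. If both $\lambda(j\pm1,l)$ are large, then $\lambda(j,l-1)$ is small. If both $\lambda(j,l\pm1)$ are large, then $\lambda(j+1,l)$ is small, by the assumed bound on $C_{j+1,l+1}$. The values therefore alternate along $a-b=d+1$.

Each $\lambda$ is continuous in $t$, so the pattern is the same at all times in the window.

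If $Q$ lies in $s<2r+\bar d$, Lemma 5 says that the squares of neighboring values on this diagonal differ by at most $e^{-cL}$. This contradicts the alternation.

Now let $Q$ lie in $s>2r+\bar d$, and take a point $(a,b)$ on the diagonal where $\lambda$ is small. By (A.2) and the transfer estimate, $|g_{ab}|$ and $|\dot g_{ab}|$ are at most $e^{-\Phi/2-cL}$. The two diagonal neighbors have modulus $e^{-\Phi/2+o(L)}$. Lemma 6 gives

$$\left|\frac{d}{dt}\ln\left|\frac{g_{a+1,b+1}}{g_{a-1,b-1}}\right|\right|\le e^{-cL}.$$

Sum over these points and integrate over the time window. The sum telescopes, and its end points have large $\lambda$. With $\varphi(r,s)=\Phi(r+\bar d,r,s)$, Eq. (A.2) yields

$$\varphi(r_2,s_2)-\varphi(r_1,s_2)-\varphi(r_2,s_1)+\varphi(r_1,s_1)=0 .$$

But

$$\partial_r\varphi=\frac2\pi\int_{s\sin q>2r+\bar d}u(q)\,dq$$

is strictly increasing in $s$ on $Q$. The left side is therefore positive, a contradiction. ∎

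### 5. Proof of Theorem 2

Take $L=n$ and $|t|\le(2-\epsilon/2)n$. By Lemma 4 at $(n+1,n)$, one of $\lambda(n,n)$ and $\lambda(n+1,n+1)$ is large. By Lemma 5, both are then at least $e^{-o(n)}$, and

$$|g_{n+1,n+1}/g_{nn}|=1+O(e^{-cn}).$$

The function $g_{nn}(t)$ is the infinite-length limit of

$$\operatorname{Tr}\big(e^{-(\beta/2-it)H}\Sigma_ne^{-(\beta/2+it)H}\Sigma_n\big)\big/\operatorname{Tr}e^{-\beta H}.$$

It is therefore real, and nonnegative at $t=0$. It has no zero in the interval considered, so it is positive there. The same holds for $g_{n+1,n+1}$. Hence $|g_{n+1,n+1}-g_{nn}|\le e^{-|t|/2\tau-cn}$.

By the transfer estimate, a bound of the same form holds for $G_{n+1,n+1}(t)-G_{nn}(t)$ when $0\le t\le(2-\epsilon)(n+1)$. Sum it over $n\ge j-1$. Together with $C_{jj}=G_{jj}G_{j-1,j-1}$ and Lemma 3, this gives (III.4). ∎

## Appendix B: Proof of Theorems 3 and 4

### 1. A finite particle expansion

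We have $F(h)_{lm}=\int U_{l-1}U_{m-1}F\,d\mu$, where $U_n$ are the Chebyshev polynomials of the second kind. Sort the Wick contractions in $G_{ab}$ by the sets $I,I'$ of operators that are contracted between the two strings:

$$G_{ab}=\sum_k\sum_{|I|=|I'|=k}p_a(I)\,p_b(I')\det W_{II'},\qquad p_n(I)=\operatorname{sgn}(I,I^c)\operatorname{Pf}\,(\theta(h)K)_{I^c}.\tag{B.1}$$

Here $I^c$ is the complement in $\{1,\dots,n\}$, and $k$ has the parity of $a$. By Andréief's identity, the $k$th term equals

$$\frac1{k!}\int F_{ak}F_{bk}\prod_pe^{-itx_p}[1+\theta(x_p)]\,d\mu(x_p),\qquad F_{nk}=\sum_Ip_n(I)\det[U_{l-1}(x_p)]_{l\in I}.$$

To evaluate $F_{nk}$, write

$$(\theta(h)K)_{lm}=\int_0^1\big[U_{l-1}(y)U_{m-1}(-y)-U_{l-1}(-y)U_{m-1}(y)\big]\theta(y)\,d\mu(y).$$

For $n=k+2m$, de Bruijn's formula [21] and Laplace expansion give

$$F_{nk}=\frac{2^{n(n-1)/2}}{m!}\int_{[0,1]^m}\Delta(x_1,\dots,x_k,y_1,-y_1,\dots,y_m,-y_m)\prod_r\theta(y_r)\,d\mu(y_r).$$

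Factoring the Vandermonde product shows that $F_{nk}=(-1)^m\Delta(x)f_{nk}(x)$. Therefore

$$G_{ab}(t)=(-1)^{(a-b)/2}\sum_k\frac1{k!}\int\Delta(x)^2f_{ak}(x)f_{bk}(x)\prod_{p=1}^ke^{-itx_p}[1+\theta(x_p)]\,d\mu(x_p).\tag{B.2}$$

### 2. Proof of Theorem 4

For $T\ge T_0$, the ratio $\theta(y)/(\beta y)$ is bounded above and below on $[0,1]$. So $f_{nk}/Z_{nk}$ is a polynomial with uniformly bounded coefficients, and it is even in each variable. In addition, $\theta$ is analytic and bounded in a fixed strip about the real axis.

Push each path in (B.2) into the lower half of this strip, keeping its ends fixed. Up to exponentially small terms, only the vertical segments $x=\pm1-iv/t$ contribute. As in Ref. [16], sort the contributions by the numbers $n_\pm$ of variables near $\pm1$. We use the Laguerre integral [21]

$$\frac1{p!}\int_{(0,\infty)^p}\Delta(v)^2\prod_rv_r^{1/2}e^{-v_r}dv_r=\gamma_p .$$

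By Watson's lemma, the contribution of $(n_+,n_-)$ is

$$Z_{nk}^2\Big(\frac{2^{3/2}}\pi\Big)^k4^{n_+n_-}\prod_\pm\Big\{\gamma_{n_\pm}\big[(1\pm\theta(1))e^{\mp it}\big]^{n_\pm}\Big(\frac{\pm i}t\Big)^{n_\pm^2+n_\pm/2}\Big\}\,[1+O(1/t)].$$

The terms with $|n_+-n_-|\le1$ dominate, and all others are smaller by at least $t^{-2}$. Adding the dominant terms gives (IV.3).

Next insert $\theta(y)=\frac12\beta y\,[1+O(\beta^2)]$ in (IV.1). Selberg's integral in the variables $y_r^2$ gives

$$Z_{nk}=z_{nk}\,T^{-(n-k)/2}\,[1+O(T^{-2})].$$

Since $\alpha_k-\alpha_{k-2}=2k-1$, the envelopes of the terms $k-2$ and $k$ in (IV.3) have a ratio of order $t^{2k-1}/T^2=(t/t_k)^{2k-1}$. For $t_{k+1}\ll t\ll t_k$, one factor of $C_{jj}=G_{jj}G_{j-1,j-1}$ is therefore dominated by its term $k$, and the other by its term $k-1$. Finally $\alpha_k+\alpha_{k-1}=k^2+\frac12$, which proves (IV.4). ∎

### 3. Proof of Theorem 3

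Each $W_{lm}(t)$ is the Fourier transform of a function whose total variation is bounded uniformly in $T$. By (B.1), the $k$th term of $G_{ab}$ is $O(t^{-k})$ uniformly. Equations (II.2) and (B.2) thus give

$$C_{jl}=(-1)^{(o_j-o_l)/2}Z_{e_j0}Z_{e_l0}\int f_{o_j1}(x)f_{o_l1}(x)\,e^{-itx}[1+\theta(x)]\,d\mu(x)+O(t^{-3}).$$

Split the integral with a smooth even partition of unity. Away from $x=0$, all derivatives of $\theta$ are bounded uniformly in $T$. The usual endpoint expansion then gives the second term of (IV.2), with error $O(t^{-5/2})$.

The central part has the form $\int\omega(x)[1+\theta(x)]e^{-itx}dx$, where $\omega$ is smooth, even and compactly supported, and $\omega(0)=\frac2\pi f_{o_j1}(0)f_{o_l1}(0)$. The term without $\theta$ decays faster than any power. For $t>0$, in the sense of distributions,

$$\int\theta(x)e^{-itx}dx=-\frac{2\pi iT}{\sinh\pi Tt}.$$

It remains to estimate the transform of $[\omega(x)-\omega(0)]\theta(x)$. We have $\omega(x)-\omega(0)=O(x^2)$, and $\int|x^{p-1}\theta^{(p)}(x)|\,dx$ is independent of $\beta$ for $p=1,2,3$. The third derivative of this function is therefore uniformly bounded in $L^1$, so its transform is $O(t^{-3})$.

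The sign of $f_{n1}(0)$ is $(-1)^{(n-1)/2}$, which cancels the prefactor and gives the first term of (IV.2). The cases $T=0$ and $T=\infty$ follow by taking limits. ∎
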